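\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\DE}{\mathcal{D}(\mathcal{E})}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\numberwithin{equation}{section}

\begin{document}

\title[The log-Sobolev inequality and the Lyapunov condition]{A short proof of the equivalence between the log-Sobolev inequality and the Lyapunov condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a symmetric diffusion whose Bakry-Emery curvature is bounded below, the log-Sobolev inequality is equivalent to a quadratic Lyapunov condition. One implication is due to Cattiaux-Guillin-Wu \cite{CGW} and the other to Liu \cite{Liu}. We give shorter proofs of both. To obtain the log-Sobolev inequality, we apply the square completion usually made with the Lyapunov function to the heat flow as well. This avoids optimal transport, the HWI inequality, local Poincar\'e inequalities and Rothaus's lemma.

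For the converse, the Lyapunov function is the element of least norm in a closed convex set. No maximum principle or elliptic regularity is needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that, under a lower curvature bound, the log-Sobolev inequality (LSI) holds exactly when there is a quadratic Lyapunov function.

The setting is that of \cite{Liu}. Let $(E,d)$ be a complete connected Riemannian manifold, and let $\mu=e^{-V}\mathrm{d}x$ be a probability measure with $V\in C^2(E)$. The operator $\rL=\Delta-\nabla V\cdot\nabla$ generates a symmetric Markov semigroup $P_t$, with Dirichlet form $\cE(f,g)=\int\nabla f\cdot\nabla g\dmu$. By completeness, $C_c^\infty(E)$ is dense in $\DE=H^1(\mu)$ and $P_t1=1$; see \cite{BGL}. We write $\cE[f]=\cE(f,f)$, $\mu f=\int f\dmu$, and $\rho=d(\cdot,x_0)$ for a base point $x_0\in E$.

The LSI with constant $C>0$ is the statement
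\begin{equation}\label{LSI}
\Ent(f^2):=\int f^2\log\frac{f^2}{\mu f^2}\dmu\leqslant C\,\cE[f],\qquad f\in\DE.
\end{equation}

Lyapunov conditions were brought to bear on \eqref{LSI} by Cattiaux-Guillin-Wang-Wu \cite{CGWW} and Cattiaux-Guillin-Wu \cite{CGW}. Following \cite{Liu}, we call $W>0$ a Lyapunov function if $1/W$ is locally bounded and, for some $c>0$, $b\geqslant0$ and $x_0\in E$,
\begin{equation}\label{Lya}
\rL W\leqslant(b-c\rho^2)W
\end{equation}
as distributions. We prove the following statements, which contain Theorems 1.2 and 1.3 and Corollary 1.4 of \cite{Liu}.

\begin{theorem}\label{thm1}
Let $\mathrm{Ric}+\mathrm{Hess}(V)\geqslant-K\,\mathrm{Id}$ with $K\geqslant0$. If \eqref{Lya} holds, then so does \eqref{LSI}, with a constant depending only on $K$, $b$ and $c$.
\end{theorem}

\begin{theorem}\label{thm2}
Without any curvature assumption, \eqref{LSI} implies \eqref{Lya} for some $W\in\DE$ with $W\geqslant1$.
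\end{theorem}

\begin{corollary}
When $\mathrm{Ric}+\mathrm{Hess}(V)$ is bounded below, \eqref{LSI} and \eqref{Lya} are equivalent.
\end{corollary}

The shortest earlier proof that we know of the implication in Theorem \ref{thm1} is that of \cite{CGW}, summarized in \cite[Section 5]{CGsurvey}. It inserts a bound on the Wasserstein distance into the HWI inequality of Otto-Villani \cite{OV}, which gives a defective LSI. It then gets a spectral gap from a local Poincar\'e inequality, as in \cite{BBCG}, and removes the defect by Rothaus's lemma \cite{Rothaus}. Liu \cite{Liu} keeps the last two steps. He replaces HWI by Wang's Harnack inequality \cite{Wang97} and the differentiation of three entropy-type functionals along the heat flow.

We also use Wang's inequality, and we include its proof. The simplification rests on two observations. First, the identity that extracts information from $W$ also applies to $P_tg$. It gives
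\[
\int h^2\log g\dmu\leqslant t\,\cE[h]+\int h^2\log P_tg\dmu,
\]
an inequality that goes back to Donsker-Varadhan \cite{DV}. So a pointwise bound on $P_tg$ controls the entropy at once. As $h$ and $g$ may be chosen separately, the tight LSI comes out directly. Second, the Harnack inequality for the function $f-f(x)$ integrates to a weighted Poincar\'e inequality, so no local inequality is needed. For earlier links between Harnack inequalities and spectral gaps, see Aida \cite{Aida}. The elementary bound \eqref{elem} below is a relative of the one used in \cite[Section 2]{Liu2} for transport inequalities.

The converse is an instance of the Allegretto-Piepenbrink principle, by which a nonnegative Schr\"odinger form admits a positive supersolution; see \cite{LSV}. Liu \cite{Liu} solves an elliptic equation and then proves in turn that the solution is nonnegative, continuous and strictly positive. Cattiaux-Guillin \cite{CG} follow the same route, with It\^o's formula for the lower bound. We keep Liu's quadratic form, but impose $W\geqslant 1$ as a constraint, as in the classical construction of equilibrium potentials.

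Section 2 proves Theorem \ref{thm1} and Section 3 proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm1}}

Both parts of the first lemma come from the classical identity
\begin{equation}\label{square}
\nabla u\cdot\nabla\frac{h^2}{u}=|\nabla h|^2-\Big|\nabla h-\frac hu\nabla u\Big|^2\leqslant|\nabla h|^2,\qquad u>0.
\end{equation}
Part (1) is the usual argument of \cite{BBCG,CGW}, and part (2) is the Donsker-Varadhan inequality.

\begin{lemma}\label{lem1}
\begin{enumerate}
\item If \eqref{Lya} holds, then for all $h\in\DE$
\begin{equation}\label{Hardy}
c\int\rho^2h^2\dmu\leqslant\cE[h]+b\,\mu h^2.
\end{equation}
\item For all $t>0$ and all bounded $g,h\in\DE$ with $g\geqslant1$,
\begin{equation}\label{DV}
\int h^2\log g\dmu\leqslant t\,\cE[h]+\int h^2\log P_tg\dmu.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By density and Fatou's lemma we may take $h\in C_c^\infty(E)$. As in the earlier proofs, let $W\in H^1_{\mathrm{loc}}$; Remark \ref{rough} covers rougher $W$. Then $h^2/W$ is a nonnegative $H^1$ function of compact support, and testing \eqref{Lya} against it gives
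\[
\int(c\rho^2-b)h^2\dmu\leqslant\int\nabla W\cdot\nabla\frac{h^2}{W}\dmu\leqslant\cE[h].
\]

(2) For $s>0$, the function $u=P_sg$ is in the domain of $\rL$ and $u\geqslant1$, so $h^2/u\in\DE$. By \eqref{square},
\[
-\frac{\mathrm{d}}{\mathrm{d}s}\int h^2\log P_sg\dmu=-\int\frac{h^2}{u}\,\rL u\dmu=\cE\Big(u,\frac{h^2}{u}\Big)\leqslant\cE[h].
\]
Integrate over $0<s<t$.
\end{proof}

Taking $h=1$ in \eqref{Hardy} shows that $\mu\rho^2\leqslant b/c$, and in particular that $b>0$.

We use the curvature bound in its standard equivalent form (\cite[Section 3.2]{BGL}, \cite[Section 2.3]{WangBook}):
\begin{equation}\label{grad}
|\nabla P_s\varphi|\leqslant e^{Ks}P_s|\nabla\varphi|,\qquad \varphi\in C_b^1(E),\ s\geqslant0.
\end{equation}
Fix any $t>0$ and put $\kappa=\big(2\int_0^te^{-2Ks}\,\mathrm{d}s\big)^{-1}$. The next lemma and its proof are due to Wang \cite{Wang97}.

\begin{lemma}\label{lem2}
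For all $g\in\mathbb{R}+C_c^\infty(E)$ and $x,y\in E$,
\begin{equation}\label{Harnack}
(P_tg)^2(x)\leqslant e^{\kappa d^2(x,y)}P_t(g^2)(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\gamma_s)_{0\leqslant s\leqslant t}$ run along a minimal geodesic from $x$ to $y$ with speed $2\kappa d(x,y)e^{-2Ks}$. Set
\[
u_s=P_{t-s}g,\qquad F(s)=P_s(u_s^2)(\gamma_s),\qquad a_s=e^{Ks}|\dot\gamma_s|.
\]
Since $u_s$, $\nabla u_s$ and $\rL u_s$ are bounded, Dynkin's formula gives $\partial_sP_s(u_s^2)=2P_s|\nabla u_s|^2$. With \eqref{grad} for $\varphi=u_s^2$, we get
\[
F'(s)\geqslant P_s\big(2|\nabla u_s|^2-2a_s|u_s||\nabla u_s|\big)(\gamma_s)\geqslant-\tfrac12a_s^2F(s).
\]
As $\frac12\int_0^ta_s^2\,\mathrm{d}s=\kappa d^2(x,y)$, this integrates to $F(0)\leqslant e^{\kappa d^2(x,y)}F(t)$, which is \eqref{Harnack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By density, Fatou's lemma and homogeneity, it suffices to treat $f\in C_c^\infty(E)$ with $\mu f^2=1$.

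\smallskip
{\bf Step 1: the variance.} Let $m=P_tf(x_0)$. For fixed $x$, apply \eqref{Harnack} to the function $f-f(x)$ at the points $x_0$ and $x$:
\[
e^{-\kappa\rho^2(x)}\big(m-f(x)\big)^2\leqslant\big(P_t(f^2)-2fP_tf+f^2\big)(x).
\]
Integration in $x$ and the spectral theorem give
\begin{equation}\label{weighted}
\int e^{-\kappa\rho^2}(f-m)^2\dmu\leqslant2\int f(f-P_tf)\dmu\leqslant2t\,\cE[f].
\end{equation}
Everywhere on $E$ we have $1\leqslant e^{\kappa(2b/c-\rho^2)}+c\rho^2/(2b)$, because one of the two terms is at least $1$. Multiply by $(f-m)^2$, integrate, and use \eqref{weighted} and \eqref{Hardy}:
\[
\mu(f-m)^2\leqslant2te^{2\kappa b/c}\,\cE[f]+\frac1{2b}\,\cE[f]+\frac12\,\mu(f-m)^2.
\]
Hence $\Var(f)\leqslant\mu(f-m)^2\leqslant C_P\,\cE[f]$, where $C_P=4te^{2\kappa b/c}+1/b$.

\smallskip
{\bf Step 2: the entropy.} For $s\geqslant0$,
\begin{equation}\label{elem}
s^2\log s^2\leqslant(s-1)^2\log(1+s^2)+2(2s-1)(s-1).
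\end{equation}
Indeed, $\log s^2\leqslant2(s-1)$. For $s\geqslant1$, combine this with $s^2=(s-1)^2+(2s-1)$, and for $s\leqslant1$, with $s^2\geqslant2s-1$. The last term in \eqref{elem} equals $3(s-1)^2+s^2-1$. Thus, setting
\[
h=|f|-1,\qquad g=\sqrt{1+f^2},
\]
and using $\mu f^2=1$, $\cE[h]=\cE[f]$ and \eqref{DV}, we obtain
\begin{equation}\label{main}
\Ent(f^2)\leqslant\int h^2(3+2\log g)\dmu\leqslant2t\,\cE[f]+\int h^2(3+2\log P_tg)\dmu.
\end{equation}
Take logarithms in \eqref{Harnack}, use $d^2(x,y)\leqslant2\rho^2(x)+2\rho^2(y)$, and integrate in $y$. Since $\mu g^2=2$ and $\mu\rho^2\leqslant b/c$, Jensen's inequality gives
\[
2\log P_tg\leqslant\log2+2\kappa b/c+2\kappa\rho^2.
\]
Inserting this in \eqref{main} and applying \eqref{Hardy} yields
\[
\Ent(f^2)\leqslant(2t+2\kappa/c)\,\cE[f]+4(1+\kappa b/c)\,\mu h^2.
\]
Finally, $\mu|f|\leqslant1$, so Step 1 gives
\[
\mu h^2=2(1-\mu|f|)\leqslant2\big(1-(\mu f)^2\big)=2\Var(f)\leqslant2C_P\,\cE[f].
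\]
This proves \eqref{LSI} with $C=2t+2\kappa/c+8(1+\kappa b/c)C_P$.
\end{proof}

\begin{remark}\label{rough}
If $W$ is only locally integrable, \eqref{Hardy} follows from Barta's eigenfunction argument. Put $q=b-c\rho^2$, so that \eqref{Lya} reads $\int W\rL v\dmu\leqslant\int qWv\dmu$ for $0\leqslant v\in C_c^2(E)$. Given $h\in C_c^\infty(E)$, choose a smooth bounded domain containing its support ($E$ itself if $E$ is compact). Let $\lambda$ be the first Dirichlet eigenvalue of $-\rL+q$ on this domain, and $\varphi>0$ its eigenfunction. Take $v=\chi(\varphi)$, extended by zero, where $\chi$ is smooth and convex, vanishes on $[0,\varepsilon]$, and has slope $1$ on $[2\varepsilon,\infty)$. Then $\rL v\geqslant\chi'(\varphi)(q-\lambda)\varphi$. Letting $\varepsilon\to0$ gives $\lambda\int W\varphi\dmu\geqslant0$. Hence $\cE[h]+\mu(qh^2)\geqslant\lambda\,\mu h^2\geqslant0$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

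We first deduce from \eqref{LSI} an inequality of the form \eqref{Hardy}, with room to spare. This step is Herbst's argument in the form of Aida-Masuda-Shigekawa \cite{AMS}, followed by Young's inequality as in \cite{Liu}. We recall it for completeness. The Lyapunov function is then found by projection.

\begin{proof}
Assume \eqref{LSI} and fix any $x_0\in E$.

\smallskip
{\bf Step 1: the weighted inequality.} Let $r=\min(\rho,n)$ and $\Lambda(a)=\log\mu e^{ar^2}$. For $f=e^{ar^2/2}$, \eqref{LSI} gives $a\Lambda'-\Lambda\leqslant Ca^2\Lambda'$. So $(a^{-1}-C)\Lambda(a)$ is nonincreasing for $a>0$, and comparing $a=1/(2C)$ with $a\to0$ gives
\[
C\log\mu e^{r^2/(2C)}\leqslant\mu r^2.
\]
For $f=1+\varepsilon r$ with $\varepsilon\to0$, \eqref{LSI} gives $\Var(r)\leqslant C/2$. Since also $\mu(\rho\leqslant1)\,(\mu r-1)_+^2\leqslant\Var(r)$, the moment $\mu r^2$ is bounded uniformly in $n$. Therefore $M:=\log\mu e^{\rho^2/(2C)}$ is finite.

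Let $h\in\DE$ with $\mu h^2=1$. Young's inequality $s\tau\leqslant s\log s-s+e^\tau$, with $s=h^2$ and $\tau=\rho^2/(2C)-M$, gives
\[
\frac1{2C}\int\rho^2h^2\dmu\leqslant\Ent(h^2)+M\leqslant C\,\cE[h]+M.
\]
With $c=1/(4C^2)$ and $b=1+M/(2C)$, we get by homogeneity
\begin{equation}\label{room}
c\int\rho^2h^2\dmu\leqslant\tfrac12\,\cE[h]+(b-1)\,\mu h^2,\qquad h\in\DE.
\end{equation}

\smallskip
{\bf Step 2: the projection.} By \eqref{room}, the symmetric form
\[
Q(u,v)=\cE(u,v)+\int(b-c\rho^2)uv\dmu
\]
satisfies $\frac12\cE[u]+\mu u^2\leqslant Q(u,u)\leqslant\cE[u]+b\,\mu u^2$. It is thus an equivalent inner product on the Hilbert space $\DE$. The set $\{u\in\DE:u\geqslant1\}$ is closed and convex and contains the constant $1$. Let $W$ be its element of least $Q$-norm.

If $0\leqslant v\in\DE$ and $\varepsilon>0$, then $W+\varepsilon v$ lies in the same set, so $Q(W+\varepsilon v,W+\varepsilon v)\geqslant Q(W,W)$. Letting $\varepsilon\to0$ gives $Q(W,v)\geqslant0$. For $0\leqslant v\in C_c^\infty(E)$ this is exactly \eqref{Lya}, and $0<1/W\leqslant1$ by construction.
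\end{proof}

\begin{remark}
The definition does not ask $W$ to be regular, but a $C^2$ Lyapunov function $W\geqslant1$ is also available. As in \cite{Liu}, solve $Q(W,v)=b\,\mu v$ for all $v\in\DE$. Taking $v=(1-W)_+$ gives
\[
-Q(v,v)=Q(W-1,v)=c\,\mu(\rho^2v)\geqslant0,
\]
so $W\geqslant1$. The equation $\rL W=(b-c\rho^2)W-b$ has locally Lipschitz coefficients, so $W\in C^2(E)$ by interior elliptic regularity.
\end{remark}

\end{document}
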